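\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\bW}{\mathbf W}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\sw}{\mathfrak{sl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Quantum $\W$--algebras and resonant screening currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

\subsection{}
Feigin and Frenkel \cite{FF}, and independently Awata, Kubo, Odake and
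Shiraishi \cite{AKOS}, defined the algebra $\W_{q,p}(\sw_N)$ by explicit
currents $T_1(z),\ldots,T_{N-1}(z)$ in a Heisenberg algebra. The case $N=2$
is due to \cite{SKAO}. Theorem 1 of \cite{FF} says that this algebra
commutes, up to total differences, with two families of screening currents
$S^+_i(w)$ and $S^-_i(w)$.

For other Lie algebras this property serves as the definition. In
\cite[Sect.~8.3]{FF} one takes the commutant of the $S^+_i$, and Frenkel
and Reshetikhin \cite{FR} take the currents that commute with both
families. This raises the question of when the inclusion given by Theorem 1
of \cite{FF} is an equality.

\subsection{}
In the classical limit, the kernel of the screening operators was
determined by Frenkel and Mukhin \cite{FM}. In the quantum case, many
elements of the commutant have been constructed for generic or formal
parameters; see \cite{FR,BP}, the $qq$--characters of \cite{N,KP}, and the
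recent paper \cite{A}. For generic parameters equality is the expected
answer. For the ordinary Virasoro algebra, on the other hand, the kernel of
the screening charges can grow at positive rational values of the coupling.
This is the origin of the logarithmic extensions of minimal models
\cite{FGST,TW}. We know of no counterpart of this phenomenon in the
literature on $\W_{q,p}(\sw_N)$.

\subsection{}
We answer the question for all $N\geq2$ and all admissible parameters. Put
$q_1=q$ and $q_2=p/q$. We assume only that none of $q_1,q_2,p$ is a root of
unity, as the formulas of \cite{FF} require. Call the parameters {\em
resonant of type} $(a,b)$ if
$$q_1^aq_2^b=1,\qquad a,b\geq 1,$$
and $(a,b)$ is the smallest such pair. The integers $a,b$ need not be
coprime.

As in \cite{FR}, a current is a normally ordered polynomial in shifts of
the basic series $\La_i(z)^{\pm1}$ and their derivatives. Let $\bW$ be the
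space of currents that arise in operator products of the $T_i(z)$. Let
$\bK^\pm$ be the space of currents that commute with all $S_i^\pm(w)$ up to
a total difference. Our main result (Corollary~\ref{main}) is:
\begin{align*}
\bK^+=\bW\quad&\Longleftrightarrow\quad
\text{there is no resonance, or $b=1$;}\\
\bK^+\cap\bK^-=\bW\quad&\Longleftrightarrow\quad
\text{there is no resonance, or $\min(a,b)=1$.}
\end{align*}
Moreover, commuting with the $S^+_i$ implies commuting with the $S^-_i$
exactly when $\bK^+=\bW$.

Whenever equality fails, we construct explicit currents in the commutant
whose zero modes lie outside even the closure of $\W_{q,p}(\sw_N)$. A small
example of such a current in $\bK^+$, for $N=2$ and $q=p^2$, is
$$(1+p+p^2)\,\La_1(zp^2)^{-1}
-p\,\no{\La_1(z)^{-1}\La_1(zp)^{-1}\La_1(zp^2)^{-1}}.$$
We also show how to restore equality: at every resonance, $\bW$ is the
commutant of a sequence of fused screening currents.

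\subsection{}
The equalities come from showing that a leading term of any element of the
commutant contains no inverse variables. The fused currents are sums over
partitions, and they commute with $\bW$ by Nekrasov's mechanism of adding a
box \cite{N}. The additional currents are sums over interlacing paths on
the cylinder $\Z^2/\Z(a,b)$. Their coefficients are fixed one residue at a
time, as in \cite{BP,FJM,A}.

For every simply-laced $\g$ we determine the commutant of the $S_i^+$ when
there is no resonance or $b=1$. In types $D$ and $E$ we do not prove that
the commutant grows at the remaining parameters.

\subsection{}
Sect.~2 introduces the spaces of currents. In Sect.~3 we express the
screening conditions as cancellations of poles and define the fused
currents. The equalities are proved in Sect.~4, and the additional currents
are constructed in Sect.~5. Sect.~6 treats simply-laced Lie algebras.

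\section{Currents of $\W_{q,p}(\sw_N)$.}

\subsection{Heisenberg algebra.}
We use the notation of \cite[Sects.~4, 5]{FF}. Thus $q=e^h$, the Fock
module $\pi_\mu$ has highest vector $v_\mu$, and $\W_{q,p}(\sw_N)$ is
generated by the Fourier coefficients of
$$T_k(z)=\sum_{j_1<\dots<j_k}
\no{\La_{j_1}(z)\La_{j_2}(zp)\cdots\La_{j_k}(zp^{k-1})}.$$
Put $Y_i(z)=\no{\La_1(z)\cdots\La_i(zp^{i-1})}$, so that $Y_0=Y_N=1$. On
$\pi_\mu$, the series $Y_i(z)$ is a constant multiple of
$q^{-(\omega_i,\mu)}\no{\exp\sum_{n\neq0}\eta_i[n]z^{-n}}$, where the
$\eta_i[n]$ form a basis of the nonzero modes. We rescale the series $A_i$
and $S_i^+$ of \cite{FF} by setting
$$A_i(w)=\no{Y_i(w)Y_i(pw)Y_{i+1}(w)^{-1}Y_{i-1}(pw)^{-1}},\qquad
S_i(w)=wS_i^+(wp^{i/2}).$$
The formulas of \cite[Sect.~5]{FF} then read
\begin{gather}
Y_j(z)S_i(w)=\varphi(z/w)^{\delta_{ij}}\no{Y_j(z)S_i(w)},\qquad
\varphi(x)=\frac{1-x}{1-x/q_2},\label{YS}\\
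S_i(q_1w)=q_2^{-1}\no{A_i(w)^{-1}S_i(w)}.\label{diff}
\end{gather}
The product in the opposite order is given by the other expansion of
$\varphi$. For $S_i^-$ one exchanges $q_1$ and $q_2$.

It follows that the contraction of $Y_j(z)$ with $A_i(w)^{-1}$ is
$\zeta(w/z)^{\delta_{ij}}$, where
$$\zeta(x)=\frac{\varphi(1/q_1x)}{\varphi(1/x)}
=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-px)}=\zeta(1/px).$$
We shall also use the function
$$g(x)=\frac1{\varphi(x)\varphi(px)}
=\frac{(1-x/q_2)(1-q_1x)}{(1-x)(1-px)},\qquad g(1/x)\,g(x/q_1)=q_2^{-2}.$$

Replacing $\La_i$ by $\La_{i+1}$ in a monomial of $T_k$ gives the following
property.
\begin{itemize}
\item[(T)] For each $i$, the monomials of $T_k$ that involve $Y_i$ fall into
pairs $M$, $\no{MA_i(x/p)^{-1}}$. The only factor of color $i$ is $Y_i(x)$
in the first and $Y_i(x/p)^{-1}$ in the second. Every monomial of $T_k$ is
reached from $Y_k$ by such steps.
\end{itemize}

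The relations $q_1^aq_2^b=1$ form a subgroup of $\Z^2$ of rank at most one.
Fix a homomorphism $\nu:\C^\times\to\mathbb R$ with $\nu(q_1)>0$. At a
resonance, $\nu(q_2)<0$. If there is no resonance, we can and do choose
$\nu$ with $\nu(q_2)>0$.

\subsection{The space of currents.}
Call a pair $(i,c)$ with $1\leq i<N$ and $c\in\C^\times$ a {\em cell} of
color $i$. Let $\bH$ be the polynomial ring in variables $y_{i,c,d}$,
$d\geq0$, with all $y_{i,c,0}$ inverted. We write
$$Y_i(ce^t)=\sum_{d\geq0}y_{i,c,d}\,t^d.$$
An element $V\in\bH$ gives a current $V(z)$ on replacing $Y_i(ce^t)$ by
$Y_i(zce^t)$ and ordering normally. The proof of Lemma~\ref{criterion}
shows that $V(z)$ determines $V$.

We say that $V$ is {\em polynomial at} $(i,c)$ if it contains no negative
power of $y_{i,c,0}$. A monomial is {\em dominant} if it is polynomial at
all cells. Let $\bH_+$ be the span of the dominant monomials, and let
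$\pr:\bH\to\bH_+$ delete all other monomials.

Grade $\bH$ by the free abelian group on the cells, with $y_{i,c,d}$ in
degree $(i,c)$, and put $\wt y_{i,c,d}=\omega_i$. Let $\al_{i,c}$ be the
degree of $A_i(c)$. The $\al_{i,c}$ are linearly independent. Indeed, the
group ring of $\C^\times$ is free over that of $p^\Z$, and over the latter
they are given by a matrix that specializes to the Cartan matrix.

\subsection{The space $\bW$.}
Divide $T_{i_1}(z_1)\cdots T_{i_n}(z_n)$ by the scalar contraction of
$Y_{i_1}(z_1)\cdots Y_{i_n}(z_n)$. The result is
\begin{equation}\label{prod}
\sum\kappa(M_1,\ldots,M_n)\,\no{M_1(z_1)\cdots M_n(z_n)},
\end{equation}
where $M_k$ runs over the monomials of $T_{i_k}$. Here
$\kappa(Y_{i_1},\ldots,Y_{i_n})=1$. Replacing $M_k$ by $M_kA_i(w)^{-1}$
multiplies $\kappa$ by $\prod\zeta(w/x')^{\pm1}$, the product being over
the factors $Y_i(x')^{\pm1}$ of the other $M_l$.

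Put $z_k=zc_ke^{t_k}$. Then \eqref{prod} becomes an element of
$\bH[[t_1,\ldots,t_n]]$ divided by a product of differences $t_k-t_l$.
Expand it for $|t_1|\gg\dots\gg|t_n|$. We define $\bW\subset\bH$ as the
span of all the coefficients, for all $n\geq0$, $i_k$ and $c_k$. These are
linear combinations of derivatives of \eqref{prod} with its denominators
cleared, so their Fourier coefficients lie in the closure of
$\W_{q,p}(\sw_N)$.

\begin{lem}\label{onto}
The map $\pr:\bW\to\bH_+$ is surjective.
\end{lem}

\noindent{\em Proof.} The coefficient of $t_1^{d_1}\cdots t_n^{d_n}$ is
$\prod_ky_{i_k,c_k,d_k}$ plus terms of lower weight. Dominant monomials
have dominant weights, so induction on the weight applies.\qed

\section{Screening currents.}

\subsection{Cancellation of poles.}
For $w=ce^s$, with $s$ a formal variable, define a homomorphism
$\si_i(w):\bH\to\bH((s))$ by
$$Y_j(xe^t)\longmapsto\varphi(xe^t/w)^{\delta_{ij}}\,Y_j(xe^t),$$
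expanding in $t$ first. These maps preserve the grading and commute with
each other. Let $B_k(w)\in\bH[[s]]$ be the ratio $S_i(q_1^kw)/S_i(w)$ given
by \eqref{diff}. Thus, for $k\geq0$,
$$B_k(w)=q_2^{-k}\prod_{l=0}^{k-1}A_i(q_1^lw)^{-1},\qquad
B_{-k}(w)=q_2^{k}\prod_{l=1}^{k}A_i(q_1^{-l}w).$$
Put
\begin{equation}\label{E}
E_i(w)V=\sum_{k\in\Z}B_k(w)\,\si_i(q_1^kw)V.
\end{equation}
This sum is finite in each degree. We call such a sum {\em regular} if none
of its homogeneous components has a pole at $s=0$.

\begin{lem}\label{criterion}
The commutator $[V(z),S_i^+(w)]$ is a total $q$--difference on every
$\pi_\mu$ if and only if $E_i(ce^s)V$ is regular for all $c\in\C^\times$.
\end{lem}

\noindent{\em Proof.} By \eqref{YS}, the products $V(z)S_i(w)$ and
$S_i(w)V(z)$ are two expansions of one normally ordered expression with
coefficients rational in $w/z$. Near $w=zce^s$ this expression is
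$\no{S_i(w)\,\si_i(ce^s)V}$. The commutator is the finite sum of the
$\delta$--function terms defined by its principal parts. Replacing $w$ by
$q_1^kw$ in one of these terms changes it by a total difference. So we may
move all the terms of an orbit $cq_1^\Z$ to the point $c$, where they add up
to the term defined by $\no{S_i(w)E_i(ce^s)V}$. This proves sufficiency.

Conversely, take $\mu$ with $(\mu,\al_i)=m-1+2\pi\sqrt{-1}\,n/h$, where
$m,n\in\Z$. The function $w^{-2\pi\sqrt{-1}\,n/h}$ is $q$--periodic, and
its product $\widetilde S(w)$ with $S_i(w)$ has integer powers of $w$. A
total difference has no constant term, so
$$\sum_c\operatorname{Res}_{s=0}\no{\widetilde S(zce^s)\,\si_i(ce^s)V}=0.$$
Up to a common factor, the contribution of the point $c$ and of a weight
$\xi$ of $V$ depends on $\mu$ as a polynomial in $m$ times
$c^mq^{-(\xi,\mu)}$. Suppose that $(c,\xi)$ and $(c',\xi')$ give
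proportional exponentials. Varying $\mu$ orthogonally to $\al_i$ gives
$\xi-\xi'=x\al_i$. Varying $n$ gives $x\in\Z$, and varying $m$ gives
$c/c'=q^x$. Hence the sum over each orbit vanishes separately:
$$\operatorname{Res}_{s=0}\no{\widetilde S(zce^s)\,E_i(ce^s)V}=0.$$

A normally ordered expression vanishes on $\pi_\mu$ only if it vanishes
when the modes are treated as commuting variables. It remains to see that
the $y_{j,x,d}$ and the Taylor coefficients of $\widetilde S(zce^s)$ are
then algebraically independent. For this it suffices that the Taylor
coefficients of the corresponding logarithms be linearly independent forms
in the nonzero modes. For the $Y_j$ this is the independence of the
sequences $l\mapsto l^dx^{-l}$. In a relation involving $\widetilde S$, the
coefficient of $\eta_i[l]$ gives
$$P(l)\,c^{-l}(1+p^{-l})=(1-q_1^{-l})F(l),\qquad l\neq0,$$
where $P\neq0$ is a polynomial and $F$ is an exponential polynomial. This
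is a formal identity of exponential polynomials. Replacing every
exponential by $1$ gives $2P=0$, a contradiction.\qed

\medskip
Thus $\bK^+$ consists of those $V\in\bH$ for which all the sums \eqref{E}
are regular. The space $\bK^-$ has the same description with $q_1$ and
$q_2$ exchanged.

\subsection{Fused screening currents.}
Suppose that the parameters are resonant, or that $r=1$. Call $\la\in\Z^r$
{\em admissible} if $\la_0\geq\dots\geq\la_{r-1}$. For such $\la$ put
$$w_j=wq_1^{\la_j}q_2^j,\qquad
C_\la=\prod_{j<l}\Big(q_2^{-2\la_l}
\prod_{k=0}^{\la_j-\la_l-1}g(q_1^kq_2^{j-l})\Big).$$
All the factors are finite and nonzero, because $\nu(q_1)>0>\nu(q_2)$. Let
$e_j$ be the standard basis of $\Z^r$. If $\la$ and $\la+e_j$ are
admissible, the functional equation of $g$ gives
\begin{equation}\label{rec}
C_{\la+e_j}=C_\la\prod_{l\neq j}g(w_j/w_l).
\end{equation}

The $r$th {\em fused screening current} is the formal sum
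$\sum_\la C_\la\no{S_i(w_0)\cdots S_i(w_{r-1})}$. By analogy with
Lemma~\ref{criterion}, we say that $V$ commutes with it if
$$E^{(r)}_i(w)V=\sum_\la C_\la\prod_jB_{\la_j}(q_2^jw)\,
\si_i(w_0)\cdots\si_i(w_{r-1})V$$
is regular for all $w=ce^s$. The degree of $\prod_jB_{\la_j}(q_2^jw)$
determines the set of points $w_j$. Since $\nu(w_j/w)$ is strictly
decreasing in $j$, it determines $\la$. So this sum, too, is finite in each
degree. Note that $E_i^{(1)}=E_i$.

\begin{lem}\label{fused}
We have $\bW\subset\bK^+\cap\bK^-$. At a resonance, $\bW$ commutes with all
fused screening currents.
\end{lem}

\noindent{\em Proof.} The first statement is in essence Theorem 1 of
\cite{FF}. It follows from the case $r=1$ below, because $\bW$ is symmetric
in $q_1$ and $q_2$.

Apply $E_i^{(r)}(w)$ to \eqref{prod}, with $z_k=zc_ke^{t_k}$. The term
indexed by $\la$ multiplies $Y_i(x)$ by
$$\Phi_\la(x)=\prod_j\varphi(x/w_j)=q_2^r\prod_j\frac{x-w_j}{x-q_2w_j}.$$
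It suffices to show that in each degree there is no pole along $t_k=s$.
The function $\nu$ decreases along the sequence $w_0,q_2w_0,w_1,q_2w_1,\ldots$,
strictly except where $\la_j=\la_{j+1}$, and there $q_2w_j=w_{j+1}$. So
$\Phi_\la$ has simple zeros at the $w_j$ with $\la+e_j$ admissible, simple
poles at the $q_2w_j$ with $\la-e_j$ admissible, and no other zeros or
poles.

By (T), the poles along $t_k=s$ are therefore simple and come in pairs of
equal degree. One member of a pair has data $(\la+e_j,M_k)$, where $M_k$
contains $Y_i(x)$. The other has data $(\la,M_kA_i(x/p)^{-1})$. The pole is
at $x=pw_j$, with $w_j$ taken for $\la$.

Compare the two terms at $x=pw_j$. A factor $Y_i(x')^{\pm1}$ of another
$M_l$ contributes an extra $\zeta(w_j/x')^{\pm1}$ to the first through
$\Phi$, and the same to the second through $\kappa$. The factors
$\varphi(x/w_l)$ and $\varphi(x/pw_l)^{-1}$ with $l\neq j$ are balanced by
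\eqref{rec}. Finally,
$B_{\la_j+1}(q_2^jw)=q_2^{-1}A_i(w_j)^{-1}B_{\la_j}(q_2^jw)$. With
$y=x/pw_j$, the residues thus cancel because
$$q_2^{-1}\varphi(q_2y)+\varphi(y)^{-1}=1+q_2^{-1}.$$\qed

\medskip
When $b=1$, the fused currents are divided powers of $S_i$.

\begin{lem}\label{power}
If $q_2=q_1^{-a}$ with $a\geq1$, and $V$ commutes with $S_i^+$ up to a
total difference, then $V$ commutes with all fused screening currents of
color $i$.
\end{lem}

\noindent{\em Proof.} The symmetric polynomial
$$\Delta(w,w')=\prod_{k=0}^{a-1}(w-q_1^kw')(w'-q_1^kw)$$
satisfies $\Delta(q_1w,w')=g(w/w')\Delta(w,w')$. Hence
\begin{equation}\label{sB}
\si_i(w')B_k(w)=B_k(w)\,\Delta(q_1^kw,w')/\Delta(w,w').
\end{equation}
Put $x_j=ce^{s_j}$ for $0\leq j<r$, and consider
$$Z=\sum_{k\in\Z^r}\ \prod_{j<l}\Delta(q_1^{k_j}x_j,q_1^{k_l}x_l)
\prod_jB_{k_j}(x_j)\ \prod_j\si_i(q_1^{k_j}x_j)\,V.$$
Each homogeneous component of $Z$ is a finite sum. It is a power series in
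the $s_j$ divided by a monomial, and it is symmetric in the $s_j$.

Fix $k_1,\ldots,k_{r-1}$ and expand in $s_0$ first. By \eqref{sB}, the sum
over $k_0$ is obtained by applying $\prod_{j\geq1}\si_i(q_1^{k_j}x_j)$ to
the coefficients of $E_i(x_0)V$ and multiplying by a factor regular in
$s_0$. So $Z$ has no pole in $s_0$. By symmetry it has no pole in any
$s_j$, and we may set all $x_j$ equal to $w=ce^s$.

The surviving terms have $|k_j-k_l|\geq a$ for $j\neq l$. Up to order they
are given by $k_j=\la_j-aj$ with $\la$ admissible. Then $q_1^{k_j}w=w_j$
and $B_{k_j}(w)=B_{-aj}(w)B_{\la_j}(q_2^jw)$. Moreover,
$\prod_{j<l}\Delta(w_j,w_l)$ is nonzero and obeys the recursion
\eqref{rec}. Thus $Z$ specializes to $r!\,E_i^{(r)}(w)V$ times a
homogeneous invertible element of $\bH[[s]]$.\qed

\section{The commutant of the screening currents.}

We first give a test for polynomiality.

\begin{lem}\label{test}
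In $V\in\bH$, multiply the series $Y_i(ce^t)$ by $t-s$, and multiply all
the series $Y_j(xe^t)$ by arbitrary units of $\C[[s,t]]$. If the result has
no pole at $s=0$, then $V$ is polynomial at $(i,c)$.
\end{lem}

\noindent{\em Proof.} The units define an automorphism of $\bH[[s]]$, so we
may omit them. Write $y_d=y_{i,c,d}$, and suppose that
$V=y_0^{-n}P(y_0,y_1,\ldots)$, where $n>0$ and the polynomial $P$ is not
divisible by $y_0$. The substitution gives
$(-sy_0)^{-n}P(-sy_0,y_0-sy_1,y_1-sy_2,\ldots)$. This has a pole, since
$P(0,y_0,y_1,\ldots)\neq0$.\qed

\begin{thm}\label{equal}
If there is no resonance, or if $b=1$, then $\bK^+=\bW$. At every
resonance, $\bW$ is the space of currents that commute with all fused
screening currents. In all cases $\pr:\bW\to\bH_+$ is bijective.
\end{thm}

\noindent{\em Proof.} Let $\bK$ be $\bK^+$ if there is no resonance, and
the commutant of the fused currents otherwise. By Lemma~\ref{power},
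$\bK=\bK^+$ for $b=1$ as well. By Lemmas \ref{onto} and \ref{fused}, it
suffices to prove that $\pr$ is injective on $\bK$. We show that every
nonzero $V\in\bK$ has a nonzero homogeneous component in $\bH_+$.

The conditions defining $\bK$ respect the cosets of the lattice spanned by
the $\al_{i,c}$, so we may assume that all degrees of $V$ lie in one coset.
Order the cells totally, so that $(i,c)<(j,c')$ whenever $\nu(c)<\nu(c')$.
Order the coset lexicographically, greater cells being more significant,
and let $V_0$ be the highest component of $V$. Write degrees in the form
$$\deg V_0-\sum v_{j,x}\al_{j,x}.$$
For every other component of $V$, the vector $v$ is positive at the
greatest cell of its support. Consequently:
\begin{itemize}
\item[($*$)] if we take the vector $v$ of a component of $V$ and add a
vector whose restriction to the cells $\geq(i,c)$ is nonnegative and
nonzero, then the sum does not vanish on these cells.
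\end{itemize}
Fix a cell $(i,c)$ and put $w=ce^s$. We prove that $V_0$ is polynomial at
$(i,c)$.

\smallskip
{\em Suppose that there is no resonance.} Let $V^c$ be the sum of those
components of $V$ for which $v$ vanishes on all cells $\geq(i,c)$. Take the
part of $E_i(w)V$ in the degrees with the same property. By ($*$), the
terms with $k>0$ do not contribute. The factors $B_k$ with $k<0$ change $v$
only at lower cells. Hence, for large $n$,
\begin{equation}\label{trunc}
\sum_{k=0}^nB_{-k}(w)\,\si_i(q_1^{-k}w)V^c\in\bH[[s]].
\end{equation}

We claim that $V^c$ is polynomial at $(i,c)$, and use descending induction
along $cq_2^\Z$. The claim holds at $cq_2^m$ for large $m$, since $V$ does
not involve that cell. Assume that it holds at $q_2c$. As $\nu(q_2)>0$, the
element $V^c$ is a sum of components of $V^{q_2c}$, so it is polynomial at
$(i,q_2c)$. The same is true of every summand in \eqref{trunc}, because
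$B_{-k}$ contains only positive powers of the variables of color $i$.

We may therefore apply to \eqref{trunc} the substitution
$$\tau:\ Y_i(q_2ce^t)\longmapsto(t-s)\,Y_i(q_2ce^t),$$
and the result is still regular. For $k\geq1$, the product $B_{-k}(w)$
contains $A_i(w/q_1)$, and with it the factor $Y_i(q_2ce^s)$, which $\tau$
sends to zero. Thus $\tau\si_i(w)V^c$ is regular. In $\tau\si_i(w)$ the
factor $t-s$ cancels the pole of $\varphi$, and only the zero of $\varphi$
at the cell $(i,c)$ remains. Lemma~\ref{test} proves the claim. Since $V_0$
is a component of $V^c$, it is polynomial at $(i,c)$.

\smallskip
{\em Suppose that the parameters are resonant.} Take $r$ large, and
consider the component of $E_i^{(r)}(w)V$ of degree $\deg V_0$. Since
$\nu(q_2)<0$, the negative entries that $\prod_jB_{\la_j}(q_2^jw)$ adds to
$v$ lie at cells below $(i,c)$. By ($*$), the terms with $\la_0>0$ do not
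contribute. If $\la_0\leq0$ and $\la\neq0$, then all added entries are
nonpositive, and the one at $(i,cq_2^{r-1}/q_1)$ is negative. For large $r$
the vectors $v$ of all components of $V$ vanish at that cell, so these
terms do not contribute either.

What remains is the term with $\la=0$, applied to $V_0$. It multiplies
$Y_i(x)$ by
$$\Phi_0(x)=q_2^r\,\frac{x-w}{x-q_2^rw}.$$
For large $r$, the element $V_0$ does not involve the cell $(i,cq_2^r)$.
Lemma~\ref{test} again shows that $V_0$ is polynomial at $(i,c)$.\qed

\section{Additional currents at a resonance.}

In this section the parameters are resonant of type $(a,b)$, with $b\geq2$.
Let $G\simeq\Z^2/\Z(a,b)$ be the group of the points $[x,y]=q_1^xq_2^y$.

\subsection{Strings.}
Let $m=\prod Y_i(c)^{u_i(c)}$ be a monomial without derivatives. Then
$\si_i(w)m=R(w)m$, where $R(w)=\prod_c\varphi(c/w)^{u_i(c)}$. The order of
$R$ at $c$, and the order of its analogue for $S^-_i$, are
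$$d_i^+(c)=u_i(c)-u_i(q_2c),\qquad d_i^-(c)=u_i(c)-u_i(q_1c).$$
A {\em $(+)$--string} of color $i$ consists of points $c_l=c_0q_1^l$ and
monomials $m_l$, for $0\leq l\leq k$ with $k\geq1$, such that
\begin{itemize}
\item $m_{j+1}=m_jA_i(c_j)^{-1}$;
\item for $m_j$ one has $d_i^+(c_j)=0$, and $d_i^+(c_l)=-1$ if $l\neq j$.
\end{itemize}
The pairs $(m_j,c_l)$ with $l\neq j$ are the {\em poles} of the string. We
define $(-)$--strings by exchanging $q_1$ and $q_2$.

Write $\res_cf$ for the residue of $f(w)\,dw/w$ at $c$, and put
$$\zeta_{i,m}(w)=\prod_x\zeta(w/x)^{u_i(x)}=\frac{R(q_1w)}{R(w)},\qquad
\rho_{i,c}(m)=\frac{1-p}{(1-q_1)(1-q_2)}\,\res_c\zeta_{i,m}.$$
Both are symmetric in $q_1$ and $q_2$. In a string, $\zeta_{i,m_j}$ has a
simple pole at $c_j$, so $\rho_{i,c_j}(m_j)\neq0$.

\begin{lem}\label{string}
For a $(+)$--string, let $\kappa_0\neq0$ and
$\kappa_{j+1}=\rho_{i,c_j}(m_j)\kappa_j$. Then the poles of the string
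cancel in $E_i(c_0e^s)\sum_j\kappa_jm_j$. If $a\geq2$, the same holds for
$(-)$--strings and $S_i^-$.
\end{lem}

\noindent{\em Proof.} Let $R_j$ be the function $R$ of $m_j$. The pole
$(m_j,c_n)$ contributes $X_{jn}\,m_jm_n/(m_0s)$, where
$X_{jn}=\kappa_jq_2^{-n}\res_{c_n}R_j$. We must show that $X_{jn}=-X_{nj}$.

We have $R_{j+1}(w)=g(c_j/w)R_j(w)$. Hence
\begin{align*}
X_{j,j+1}&=\kappa_jq_2^{-j-1}R_j(c_j)\res_{c_j}\zeta_{i,m_j},\\
X_{j+1,j}&=-\kappa_{j+1}q_2^{-j-1}R_j(c_j)\frac{(1-q_1)(1-q_2)}{1-p},
\end{align*}
which settles the case $n=j+1$. In general,
$$R_j(w)=\frac{R_0(w)}{w-c_0}\,(w-c_j)\prod_{l<j}f(c_l/w),\qquad
f(x)=\frac{1-x/q_2}{1-px}.$$
As $b\geq2$, the function $f$ has no zeros or poles on $q_1^\Z$. Define
$\Gamma$ on $\Z$ by $\Gamma(0)=1$ and $\Gamma(d+1)=f(q_1^d)\Gamma(d)$. Then
$X_{jn}$ equals $(c_n-c_j)\Gamma(j-n)$ times a nonzero function of $j$ and
a nonzero function of $n$. The identity $f(x)f(1/q_1x)=1/pq_2$ gives
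$\Gamma(d)=(pq_2)^{-d}\Gamma(-d)$. Therefore
$X_{jn}/X_{nj}=-\theta_j/\theta_n$ for some nonzero numbers $\theta_j$. By
the case $n=j+1$, all the $\theta_j$ are equal.\qed

\subsection{Patterns on the cylinder.}
For $0\leq i<N$, let $X_i$ be the set of integers $x$ with
$i(a-1)\leq x\leq(N+1)(a-1)$. A {\em pattern} is an array of integers
$\la^i_x$, $x\in X_i$, such that $\la^0_x=0$ and
\begin{equation}\label{pattern}
\la^i_x\geq\la^i_{x+1},\qquad
\la^{i-1}_x\leq\la^i_x\leq\la^{i-1}_{x-a+1}+b-1.
\end{equation}
There are finitely many patterns. A {\em move} passes from one pattern to
another by raising one entry by $1$.

Let $H[x,y]$ be the indicator function of the subset
$\{[x,y']:y'\geq y\}$ of $G$. To a pattern we attach the functions
$$u_i^\la=\sum_x\big(H[x,\la^i_x]+H[x+1,\la^i_x+1]\big)
-\sum_xH[x,\la^{i-1}_x]-\sum_xH[x+1,\la^{i+1}_x+1],$$
for $1\leq i<N$. Each sum runs over the existing entries. Raising
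$\la^i_x$ from $y$ to $y+1$ subtracts $\al_{i,[x,y]}$ from $u^\la$. The
function $u^\la_{N-1}$ has infinite support, but the orders $d_i^\pm$ and
the notion of a string still make sense for the formal monomials with
exponents $u^\la$.

\begin{lem}\label{poles}
The triples $(\la,i,c)$ with $d_i^+(c)<0$ can be partitioned into the poles
of $(+)$--strings whose steps are moves. Every move is a step of one of
these strings. If $a\geq2$, the triples with $d_i^-(c)<0$ can be
partitioned into the poles of $(-)$--strings whose steps are moves.
\end{lem}

\noindent{\em Proof.} Fix $i$ and all entries of the other colors. Write
$X=X_i$ and $\la_x=\la^i_x$. The conditions \eqref{pattern} say that
$\la_x$ is weakly decreasing and that $L_x\leq\la_x\leq U_x$, where
$$L_x=\max(\la^{i-1}_x,\ \la^{i+1}_{x+a-1}-b+1),\qquad
U_x=\min(\la^{i-1}_{x-a+1}+b-1,\ \la^{i+1}_x).$$
Entries that do not exist are omitted. Both $L$ and $U$ are weakly
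decreasing; we extend them by constants beyond the two ends of $X$.

The numbers $L_x$ and $U_{x+a-1}-b+1$ are the maximum and the minimum of
the same entries. So $U_{x+a-1}-b<L_x$, and by iteration
\begin{equation}\label{sep}
U_{x+ka-1}-kb<L_x\qquad\text{for }k\geq1,\quad x,\ x+ka-1\in X.
\end{equation}
Since $[x+a,y+b]=[x,y]$, the same remark shows that the points $[x,L_x]$
and $[x+1,U_x+1]$, $x\in X$, are a rearrangement of the points
$[x,\la^{i-1}_x]$ and $[x+1,\la^{i+1}_x+1]$. There is one exception. For
$i=N-1$, the points $[x,L_x]$ with $x_0\leq x\leq x_1$ are obtained twice,
where $x_0=(N-1)(a-1)$ and $x_1=x_0+a-1$. For these $x$ we have
$U_{x+a-1}=L_x+b-1$. Therefore
\begin{multline}\label{u}
u_i^\la=\sum_{x\in X}\big(H[x,\la_x]-H[x,L_x]
+H[x+1,\la_x+1]-H[x+1,U_x+1]\big)\\
+\delta_{i,N-1}\sum_{x=x_0}^{x_1}H[x,L_x].
\end{multline}
We describe functions on $G$ as images of functions on $\Z^2$, under
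summation over the fibres.

\smallskip
{\em The sign $+$.} By \eqref{u}, $d_i^+$ is the image of
$$\sum_{x\in X}\big(\delta_{(x,L_x-1)}-\delta_{(x,\la_x-1)}
+\delta_{(x+1,U_x)}-\delta_{(x+1,\la_x)}\big)
-\delta_{i,N-1}\sum_{x=x_0}^{x_1}\delta_{(x,L_x-1)}.$$
All these points lie on the segments $\{x\}\times[L_x-1,U_{x-1}]$, where
$x\in X\cup(X+1)$. By \eqref{sep}, an interior point of a segment is not
congruent modulo $(a,b)$ to any other point of the segments.

In the first sum, a negative term either is cancelled by the preceding
positive term or lies at an interior point. A term of the last sum is
compensated by $\delta_{(x,L_x-1)}$ if $\la_x>L_x$. If $\la_x=L_x$, then
$\la_{x+a-1}\leq L_x<U_{x+a-1}$, because $b\geq2$. In that case the term is
compensated by the congruent term $\delta_{(x+a,U_{x+a-1})}$. Thus
$d_i^+=-1$ at the distinct points
\begin{equation}\label{list}
[x,\la_x-1]\ \text{ with }\la_x>L_x,\qquad
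[x+1,\la_x]\ \text{ with }\la_x<U_x.
\end{equation}
It vanishes at the other interior points, and it is nonnegative elsewhere.

Fix $y$. The indices $x\in X$ with $\la_x\in\{y,y+1\}$ and $L_x\leq y<U_x$
form an interval $x',\ldots,x'+k-1$. Suppose that it is nonempty. Letting
these entries vary in $\{y,y+1\}$ gives $k+1$ patterns. In the $j$th of
them, $0\leq j\leq k$, exactly the first $j$ entries equal $y+1$. Its
points \eqref{list} with second coordinate $y$ are the $[x'+l,y]$ with
$0\leq l\leq k$ and $l\neq j$, and the point $(x'+j,y)$ is interior. So
these patterns form a $(+)$--string. Every pole and every move belongs to
exactly one such string.

\smallskip
{\em The sign $-$.} The first sum in \eqref{u} contributes to $d_i^-$ the
image of the function
\begin{equation}\label{dminus}
(x,y)\mapsto-\mathbf 1(L_x\leq y\leq U_x,\ y\neq\la_x)
+\mathbf 1(\la_{x-1}<y\leq U_{x-1})+\mathbf 1(L_{x+1}\leq y<\la_{x+1}).
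\end{equation}
Terms whose index is not in $X$ are omitted. The support lies in the
segments $\{x\}\times[L_{x+1},U_{x-1}]$, with $x$ at distance at most $1$
from $X$. Let
$$\Theta=\{(x,y):x\in X,\ L_x\leq y\leq U_x\}.$$
By \eqref{sep}, a point of $\Theta$ is not congruent to any other point of
these segments. The function \eqref{dminus} is nonnegative outside
$\Theta$. On $\Theta$ it equals $-1$ when
$$\max(L_x,\la_{x+1})\leq y\leq\min(U_x,\la_{x-1}),\qquad y\neq\la_x,$$
and it vanishes otherwise. This interval is exactly the range of $\la_x$
when all other entries are fixed. So the poles with first coordinate $x$
are those of the $(-)$--strings obtained by varying $\la_x$.

For $i=N-1$, the last sum in \eqref{u} makes two further contributions. The
first is $+1$ at the points $(x_1,y)$ with $L_{x_1}\leq y\leq U_{x_1}$. It
removes all the poles with first coordinate $x_1$, so we discard those
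strings. The second is $-1$ at the points $(x,y)$ with $x_0\leq x<x_1$ and
$L_{x+1}\leq y<L_x$. These points lie on the segments and outside $\Theta$.
If $y<\la_{x+1}$, such a point is compensated by the third term of
\eqref{dminus}. Otherwise $y\geq\la_{x+1}\geq\la_{x+a-1}$, because
$a\geq2$. Then $\la_{x+a-1}<y+b\leq U_{x+a-1}$, and the point is
compensated by the second term of \eqref{dminus} at $(x+a,y+b)$. So no new
poles appear.\qed

\subsection{Construction of the currents.}
We need an invariant that separates the new currents from
$\W_{q,p}(\sw_N)$. Write $\langle Z\rangle$ for the coefficient of $v_\mu$
in $Zv_\mu$, and put $\ell_i=\langle\La_i(z)\rangle$. As $\mu$ varies,
$(\ell_1,\ldots,\ell_N)$ runs over the torus $\prod\ell_i=1$.

\begin{lem}\label{symm}
If $Z$ lies in the closure of $\W_{q,p}(\sw_N)$, then $\langle Z\rangle$ is
a symmetric function of $\ell_1,\ldots,\ell_N$.
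\end{lem}

\noindent{\em Proof.} The left ideals that define the topology annihilate
all $v_\mu$, so it suffices to consider the expressions \eqref{prod}. Fix
$i$ and group their terms by means of (T). Each group contributes a factor
symmetric in $\ell_i,\ell_{i+1}$, times a function
$$F_m=\sum_{I\subset\{1,\ldots,m\}}\ell_i^{m-|I|}\ell_{i+1}^{|I|}
\prod_{k\in I,\ l\notin I}\zeta(x_l/x_k).$$
The symmetry of $F_m$ in $\ell_i,\ell_{i+1}$ is known
\cite[Theorem~3.1]{BP}; here is a short argument. Being symmetric in the
$x_k$, the function $F_m$ has no poles at $x_1=x_l$. Its residues at
$x_1=p^{\pm1}x_l$ are $\ell_i\ell_{i+1}F_{m-2}$ times factors independent
of the $\ell$'s. It tends to $(\ell_i+\ell_{i+1})F_{m-1}$ as $x_1\to0$ or
$\infty$. By induction, its antisymmetric part has no poles in $x_1$ and
vanishes at infinity, so it is zero.\qed

\begin{thm}\label{extra}
Let the parameters be resonant of type $(a,b)$.
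\begin{enumerate}
\item If $b\geq2$, there is a current in $\bK^+$ which is not in $\bK^-$.
\item If $a,b\geq2$, there is a current in $\bK^+\cap\bK^-$ which is not in
$\bW$.
\end{enumerate}
In both cases the current can be chosen as a Laurent polynomial in the
$Y_i(zc)$, $c\in G$, whose zeroth Fourier coefficient is not in the closure
of $\W_{q,p}(\sw_N)$.
\end{thm}

\noindent{\em Proof.} The indices $x_0,\ldots,x_1$ represent all cosets of
$q_2^\Z$ in $G$. So by \eqref{u}, $u^\la_i(c)$ equals $\delta_{i,N-1}$ for
$\nu(c)\ll0$ and vanishes for $\nu(c)\gg0$. We choose a second finite
family $\tilde u^{\la'}$ with the opposite behavior at the two ends of $G$.

In case (1) the family has a single member, indexed by $\la'=0$:
$$\tilde u_i(c)=\delta_{i,N-1}\,\mathbf 1(\nu(c)\geq0).$$
It has $d_i^+\geq0$ everywhere, while $d^-_{N-1}(q_1^{-1})=-1$. In case (2)
we take the family given by the patterns with $(q_1,a)$ and $(q_2,b)$
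exchanged. For a large integer $n$, let $m(\la,\la')$ be the monomial with
exponents
$$u^\la_i(c)+\tilde u^{\la'}_i(cq_1^{-n})-\delta_{i,N-1}.$$
These have finite support. The constant does not affect $d_i^\pm$, and the
contributions of the two families to $d_i^\pm$ have disjoint supports. By
Lemma~\ref{poles}, all poles of these monomials with the $S_i^+$ are
partitioned into strings. In case (2) the same is true for the $S_i^-$.

We now choose nonzero coefficients $\kappa(\la,\la')$, with
$\kappa(0,0)=1$, such that every move $m\to mA_i(c)^{-1}$ multiplies
$\kappa$ by $\rho_{i,c}(m)$. Every move is a step of a string, so
$\zeta_{i,m}$ has a simple pole at $c$. Three observations show that the
choice is possible.

First, every nonzero pattern is the result of a move. Indeed, among its
largest entries take the one with the smallest $i$, and then the largest
$x$. Since $b\geq2$, this entry can be lowered without violating
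\eqref{pattern}.

Second, the entrywise minimum of two patterns is a pattern. So two
different moves with the same result can be completed to a square of moves.

Third, consider a square with initial monomial $m$ and with moves at the
cells $(i,c)$ and $(j,c')$. From $\zeta(x)=\zeta(1/px)$ we obtain
$$\zeta_{i,A_j(w')^{-1}}(w)=\zeta_{j,A_i(w)^{-1}}(w').$$
This rational function of $w/w'$ is finite and nonzero at $c/c'$, since
$\zeta_{i,m}$ and $\zeta_{i,mA_j(c')^{-1}}$ both have simple poles at $c$.
Along either side of the square, the product of the two factors $\rho$
equals $\rho_{i,c}(m)\rho_{j,c'}(m)$ times its value at $c/c'$.

Induction on the sum of the entries now shows that $\kappa$ is well
defined. Put
$$V=\sum_{\la,\la'}\kappa(\la,\la')\,m(\la,\la').$$
By Lemmas \ref{criterion} and \ref{string}, $V$ lies in $\bK^+$, and in
case (2) it lies in $\bK^-$ as well.

In case (1), the monomial $m(0,0)$ has a pole with $S^-_{N-1}$ at
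$c=q_1^{n-1}$. Consider the analogue of \eqref{E} for $S^-_{N-1}$ at
$w=ce^s$. The terms with $k\neq0$ contain $A_{N-1}(w)^{-1}$ or
$A_{N-1}(w/q_2)$, and for large $n$ no move occurs at these cells. Since
the $\al_{i,c}$ are independent, no other term has the degree of this pole.
Hence $V\notin\bK^-$.

Finally, increasing $n$ by $1$ subtracts $b\,\omega_{N-1}$ from the weights
of all the monomials. For large $n$, none of these weights is dominant. The
highest of them occurs only in $m(0,0)$. So $\langle V(z)\rangle$ is a
nonzero Laurent polynomial on the torus with no dominant weight, and it
cannot be symmetric. Lemma~\ref{symm} completes the proof.\qed

\medskip
Theorem~\ref{equal}, its analogue for the $S_i^-$, and Theorem~\ref{extra}
together give the converse to Theorem 1 of \cite{FF}, with its exact range.

\begin{cor}\label{main}
Let $N\geq2$, and suppose that none of $q$, $p/q$, $p$ is a root of unity.
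\begin{enumerate}
\item Each of the statements $\bK^+=\bW$ and $\bK^+\subset\bK^-$ holds if
and only if there is no resonance with $b\geq2$.
\item The equality $\bK^+\cap\bK^-=\bW$ holds if and only if there is no
resonance with $a,b\geq2$.
\end{enumerate}
\end{cor}

\section{General case.}

Let $\g$ be a simply-laced simple Lie algebra, with the Heisenberg algebra
and the screening currents of \cite[Sect.~8.3]{FF}. As $p$ is not a root of
unity, the deformed Cartan matrix is invertible, and the series $Y_i(z)$ of
\cite{FR} are defined. Orient the Dynkin diagram. After rescaling,
\eqref{YS} and \eqref{diff} hold with
$$A_i(w)=\no{Y_i(w)Y_i(pw)\prod_{i\to j}Y_j(w)^{-1}\prod_{j\to i}Y_j(pw)^{-1}}.$$
The definitions of $\bH$, $\bK^\pm$ and the fused currents carry over, and
so do Lemmas \ref{criterion}, \ref{power} and \ref{test}.

Let $\bK_i$ be the commutant of $S_i^+$ if there is no resonance, and the
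commutant of the fused currents of color $i$ otherwise. Put
$\bW(\g)=\bigcap_i\bK_i$. For $\sw_N$ this is $\bW$, by
Theorem~\ref{equal}.

\begin{thm}
The map $\pr:\bW(\g)\to\bH_+$ is bijective, and
$\bW(\g)\subset\bK^+\cap\bK^-$. If there is no resonance, or if $b=1$, then
$\bK^+=\bW(\g)$. For these parameters, therefore, $\bK^+\subset\bK^-$, and
$\bK^+$ has a basis indexed by the dominant monomials.
\end{thm}

\noindent{\em Proof.} We use the algorithm of \cite{FM} and the reduction
to rank two of \cite{H}.

Let $J$ be a set of one or two nodes, and put
$\bK_J=\bigcap_{j\in J}\bK_j$. Call a monomial $J$--dominant if it is
polynomial at all cells with colors in $J$, and let $\pr_J$ delete the
other monomials. Write the currents $T_j$ of $\sw_2$, $\sw_2\oplus\sw_2$ or
$\sw_3$ as $Y_j$ times polynomials in the $A_i^{-1}$, $i\in J$, and read
these formulas in the Heisenberg algebra of $\g$. They satisfy (T) for the
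colors in $J$. So the proofs of Lemmas \ref{onto}, \ref{fused} and of
Theorem~\ref{equal} apply. They show that $\bK_J$ is spanned by the
coefficients of products of these currents, multiplied by arbitrary
expressions in the variables of the other colors. They also show that
$\pr_J$ maps $\bK_J$ bijectively onto the span of the $J$--dominant
monomials.

In particular, $\bK_i$ commutes with $S_i^-$. This gives
$\bW(\g)\subset\bK^+\cap\bK^-$. The statement on $\bK^+$ follows from
Lemma~\ref{power}, and the proof of Theorem~\ref{equal} shows that $\pr$ is
injective on $\bW(\g)$. It remains to prove surjectivity.

For $V\in\bH$, let $F_JV$ be the element of $\bK_J$ with the same
$J$--dominant part as $V$. If $M$ is a $J$--dominant monomial, then
$F_JM-M$ has lower weights than $M$. Hence the terms of greatest height in
any element of $\bK_i$ are $i$--dominant. Also, the weights of $F_iM$ lie
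on the segment from $\wt M$ to $s_i\wt M$.

Fix a dominant monomial $M_0$, and call the height of $\wt M_0-\wt M$ the
{\em depth} of $M$. Starting from $V_0=M_0$, we construct elements $V_d$
with terms of depth at most $d$, such that $\pr V_d=M_0$ and, for every
$i$, the elements $V_d$ and $F_iV_d$ agree up to depth $d$.

Suppose that $V_d$ is given. Then it also agrees with $F_JV_d$ up to depth
$d$, for every pair $J$. Otherwise the terms of least depth in the
difference would be $j$--dominant for both $j\in J$, although the
difference has no $J$--dominant terms. For $i\in J$, the element
$F_JV_d-F_iV_d$ of $\bK_i$ thus vanishes up to depth $d$. So its terms of
depth $d+1$ are $i$--dominant.

It follows that a non-dominant monomial of depth $d+1$ has the same
coefficient in $F_iV_d$ for all those $i$ for which it is not
$i$--dominant. Add all such monomials to $V_d$, with these coefficients.
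The result $V_{d+1}$ has the required properties.

By induction, all weights of $V_d$ and $F_iV_d$ lie in the convex hull of
the Weyl group orbit of $\wt M_0$. Their depths are therefore bounded. For
large $d$ we get $V_d=F_iV_d$ for all $i$, that is, $V_d\in\bW(\g)$.\qed

\medskip
We expect Theorem~\ref{extra} to hold in types $D$ and $E$ as well. The
patterns of Sect.~5 are specific to type $A$, and we leave this question
open.

\end{document}
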